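\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\AS}{{\rm AS}}
\newcommand{\cJ}{\mathcal{J}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Reissner--Nordstr\"om quasinormal modes on the negative imaginary axis:\\
exact crossings and contacts for all multipoles and overtones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical surveys have followed the gravitational quasinormal modes (QNMs) of
charged black holes through the negative imaginary axis for two multipoles and
a few dozen overtones. We classify analytically all points at which a mode
reaches this axis, for every $\ell\ge2$, every overtone and every charge
$0<Q<M$. Apart from Matsubara frequencies, the values that occur are
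$M\omega=-\ii n/4$ with $n_\ell\le n<(\ell-1)\ell(\ell+1)(\ell+2)/3$. Each
occurs at exactly one charge, and the mode function is elementary. There is one
such mode for $\ell=2$, there are fifteen for $\ell=3$, and there are
$\ell^4/3+O(\ell^3)$ in general. They are governed by a single bound state
behind the inner horizon, whose rate we prove to decrease with charge. Unless
its frequency is also a Matsubara frequency, each of these modes passes from the
unconventional to the conventional sheet as the charge grows. At a Matsubara
frequency a simple trajectory is tangent to the axis unless the frequency is
algebraically special. In that case we derive the crossing direction and prove
that every multipole has infinitely many crossings.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The quasinormal modes (QNMs) of an asymptotically flat black hole are poles of a
Green function that also has a cut along the negative imaginary frequency axis.
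As the charge or spin varies, a pole can pass through the cut to the neighboring,
unconventional sheet~\cite{Leung}. These passages determine which modes belong to
the conventional spectrum. They are also tied to Berti's question of how QNMs are
related to the algebraically special (AS) frequency~\cite{Berti}.

For Reissner--Nordstr\"om (RN) black holes, Andersson and Onozawa found
trajectories that approach the axis but could not decide whether they cross
it~\cite{AO}. Chen, Zhang, Cao and Jing followed 42 gravitational families for
each of $\ell=2,3$ from zero to extremal charge~\cite{CZCJ}. They reported eight
crossings at $\ell=3$, and one crossing and two very close turns at $\ell=2$.

Kubota, Kyutoku and Motohashi then observed a rule in the $\ell=2$
spectrum~\cite{KKM}. Contacts occur at the Matsubara frequencies
$-\ii N\kappa_+$, and crossings occur where a Matsubara frequency equals the AS
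frequency. They explained why a mode is present at these coincidences. They found
one exception, a terminating solution at $M\omega=-7\ii/4$, and they noted that
the $\ell=3$ crossings of Ref.~\cite{CZCJ} fit the rule. Their evidence that no
other encounters occur is numerical.

Several ideas used below come from earlier work. Maassen van den Brink showed
that the Schwarzschild AS mode depends on the absence of a logarithm at the
horizon~\cite{MvdB}. For Kerr, Cook and Zalutskiy argued that modes on the axis
are confluent Heun polynomials. They found both quarter-integer and Matsubara
families, and observed tangencies numerically~\cite{CZ}. Points without a horizon
logarithm are pole-skipping points~\cite{GV,KM}. Continuation around both
horizons is the basis of the monodromy method~\cite{MN,Castro}.

We prove a classification that holds for all multipoles and overtones, and we
count the exceptions to the rule of Ref.~\cite{KKM}. The $\ell=2$ exception is
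the only one at any damping. For higher multipoles it is replaced by a sequence
whose length grows as $\ell^4/3$. The main new step relates these modes to a
self-adjoint problem on $-\infty<r<r_-$. This problem is continued through $r=0$,
and so differs from the inner-region problem of Dotti and Gleiser~\cite{DG}.

Section~\ref{sec:radial} fixes the equation and the sheets.
Section~\ref{sec:method} continues the radial solution behind the horizons.
Section~\ref{sec:results} states and proves the classification and compares it
with the computed spectra, and Sec.~\ref{sec:conclusions} concludes.
Appendix~\ref{app:bound} estimates the bound state, and
Appendix~\ref{app:matsubara} treats the Matsubara points. We use $G=c=M=1$,
$0<Q<1$ and time dependence $\ee^{-\ii\omega t}$. We write $\omega=-\ii\gamma$,
so that the axis is $\gamma>0$ and $\Re\omega=\Im\gamma$.

\section{Radial problem and boundary conventions}\label{sec:radial}

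Let $L=\ell(\ell+1)$, $\mu=L-2$, $\Delta=r^2-2r+Q^2=(r-r_+)(r-r_-)$ and
$d=r_+-r_-$. The axial gravitational equation is~\cite{Chandra}
\begin{equation}
 \frac{\dd^2R}{\dd r_*^2}=(\gamma^2+V)R,\qquad
 V=\frac{\Delta}{r^6}\,(Lr^2-qr+4Q^2),\qquad q=3+\sqrt{9+4\mu Q^2}.
 \label{eq:master}
\end{equation}
The tortoise coordinate obeys $\dd r_*/\dd r=r^2/\Delta$ and is fixed by
\begin{equation}
 \ee^{2\gamma r_*}=\ee^{2\gamma r}(r-r_+)^{\eta}(r-r_-)^{-b},\qquad
 \eta=\frac{2\gamma r_+^2}{d}=\frac{\gamma}{\kappa_+},\qquad
 b=\frac{2\gamma r_-^2}{d},\qquad \eta-b=4\gamma .
\end{equation}
The local exponents are $\pm\eta/2$ at $r_+$ and $\pm b/2$ at $r_-$. A Matsubara
frequency is one with $\eta\in\mathbb N=\{1,2,\dots\}$. Away from the AS frequency,
the Chandrasekhar transformation carries QNMs over to the polar sector.

We need three elementary properties of Eq.~\eqref{eq:master}.

\emph{(i) The potential is positive wherever $\Delta>0$ and $r\neq0$.} This is
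clear for $r<0$. If $q\ge8$, the relation $4\mu Q^2=q(q-6)$ gives
$q^2-16LQ^2<q(24-3q)\le0$. If $q<8$ and $r>0$, then $\Delta>0$ gives
$Lr^2-qr+4Q^2>r[(L-4)r+8-q]>0$. Hence, for $\gamma>0$, a real solution that
decays at one end of such an interval grows monotonically in modulus toward the
other end.

\emph{(ii) The AS solution is rigid.} Inserting $R=\ee^{-\gamma r_*}P/r$ gives
\begin{equation}
 r\Delta P''-(2\gamma r^3+2r^2-6r+4Q^2)P'+(2\gamma r^2-\mu r+q-6)P=0 .
 \label{eq:P}
\end{equation}
For $P=r+c$ the left side is $(2\gamma c-L)r^2+(q-\mu c)r+c(q-6)-4Q^2$. It
vanishes only for $c=C$ and $\gamma=\gamma_\AS$, which gives Chandrasekhar's
solution~\cite{ChandraAS}:
\begin{equation}
 C=\frac q\mu,\qquad \gamma_\AS=\frac{L}{2C},\qquad
 R_\AS=\ee^{-\gamma_\AS r_*}\Bigl(1+\frac Cr\Bigr).
\end{equation}
Since $\gamma_\AS>0$, no solution has the form $\ee^{+\gamma r_*}(1+c/r)$ with
$\gamma>0$. As $Q$ goes from 0 to 1, $4\gamma_\AS$ decreases from $N_0$ to $N_1$,
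where
\begin{equation}
 N_0=\tfrac13(\ell-1)\ell(\ell+1)(\ell+2),\qquad N_1=(\ell-1)\ell(\ell+1).
\end{equation}

\emph{(iii) The function $u=rR$ is holomorphic at $r=0$.} Let $U=rR_\AS$, which is
holomorphic and nonzero there, and let $v=u/U$. Equation~\eqref{eq:master} becomes
\begin{equation}
 v'=\frac{r^4}{\Delta U^2}\,F,\qquad
 F'=(\gamma^2-\gamma_\AS^2)\,\frac{U^2}{\Delta}\,v .
 \label{eq:system}
\end{equation}
This system is regular at $r=0$. If $u(0)=0$, then $u=O(r^5)$.

At the outer horizon, let $R^{\rm in}\sim\ee^{-\gamma r_*}$ and
$R^{\rm out}\sim\ee^{+\gamma r_*}$ be the Frobenius solutions. The first has at most
simple poles at $\eta\in\mathbb N$, so $\hat R=R^{\rm in}/\Gamma(1-\eta)$ is
holomorphic in $\gamma$. At $\eta\in\mathbb N$, $\hat R$ is a multiple of
$R^{\rm out}$. It vanishes identically exactly when no solution has a logarithm
at $r_+$.

At infinity there are unique solutions with the following
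behavior~\cite[Chap.~7]{Olver}:
\begin{equation}
 Z^{\rm in}\sim\ee^{-\gamma r_*}\quad(|\arg r|<3\pi/2),\qquad
 Z^\pm\sim\ee^{+\gamma r_*}\quad(-\pi/2<\pm\arg r<5\pi/2).
\end{equation}
For $\gamma>0$ the outgoing solutions $Z^\pm$ are complex conjugates on $r>r_+$.
Thus $Z^\pm=Z^0\pm\ii sZ^{\rm in}$ with $Z^0$ and $s$ real. The solution $Z^+$
is the continuation from $\Re\omega>0$. With
$W(R_1,R_2)=R_1\partial_{r_*}R_2-R_2\partial_{r_*}R_1$, define
\begin{equation}
 \cJ(\gamma,Q)=W(\hat R,Z^+)=\frac{2\gamma B^{\rm inc}}{\Gamma(1-\eta)},
\end{equation}
where $B^{\rm inc}$ is the incoming amplitude of Ref.~\cite{CZCJ}.

The zeros of $\cJ$ form the QNM trajectories. They lie on the conventional sheet
for $\Re\omega>0$ and on the unconventional sheet for $\Re\omega<0$. An
\emph{axis point} is a pair $(\gamma,Q)$ with $\gamma>0$ and $\cJ=0$. It is
\emph{simple} if $\partial_\gamma\cJ\ne0$. At a Matsubara frequency a zero of $\cJ$
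may cancel a pole of $B^{\rm inc}$, but the trajectory still passes through it.

\section{Analytic continuation behind the horizons}\label{sec:method}

\subsection{Terminating solutions}

Fix $\gamma>0$. Let $G$ be the solution that decays as $r\to-\infty$. Up to
constants, it continues to $Z^+$ through the upper half-plane and to $Z^-$
through the lower one. Let $\varphi_+$ be the Frobenius solution with exponent
$+b/2$ at $r_-$. For $\sigma=\pm$ define
\begin{equation}
 p_\sigma(r)=\ee^{-\gamma r}(r_+-r)^{\eta/2}(r_--r)^{-\sigma b/2}\,rG(r).
\end{equation}
By (iii) these functions are holomorphic on $\mathbb C\setminus[r_-,\infty)$. We
normalize $G$ so that
\begin{equation}
 p_+\sim(-r)^{4\gamma+1},\qquad p_-\sim(-r)^{\eta+1}.
 \label{eq:growth}
\end{equation}
These relations hold uniformly in the cut plane, including both banks. An entire
$p_\sigma$ is therefore a polynomial of the indicated degree.

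\begin{lemma}\label{lem:poly}
Let $\gamma>0$.
\begin{enumerate}
\item[(a)] If $p_\sigma$ is a polynomial, then $p_\sigma(r_+)\ne0$.
\item[(b)] If $\cJ=0$ and $\hat R\not\equiv0$, then $\eta\notin\mathbb N$,
$4\gamma\in\mathbb N$ and $G\propto\varphi_+$.
\item[(c)] If $4\gamma\in\mathbb N$ and $G\propto\varphi_+$, then $p_+$ is a
polynomial and $\cJ=0$.
\item[(d)] If $\hat R\equiv0$ and $\gamma\ne\gamma_\AS$, then
$\varphi_+\not\propto Z^{\rm in}$, $p_-$ is a polynomial and $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $p_\sigma(r_+)=0$, the exponent of $G$ at $r_+$ must be $+\eta/2$. Then
$\eta=N\in\mathbb N$ and $(r-r_+)^N$ divides $p_\sigma$. For $\sigma=-$ the quotient
is linear. For $\sigma=+$ the degree is $N-b+1$, which forces $b=1$ and a constant
quotient. In both cases $G\propto\ee^{\gamma r_*}(1+c/r)$, contrary to (ii).

(b) Here $Z^+$ is a multiple of the real solution $\hat R$. The factor is real
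because $Z^+\ee^{-\gamma r_*}\to1$. Hence $Z^-=Z^+$.

A large counterclockwise circle takes $Z^+$ to $\ee^{4\pi\ii\gamma}Z^-$. So $Z^+$
is an eigenvector of the monodromy around both horizons, and also of the
monodromy around $r_+$. It is then an eigenvector around $r_-$, which means that
$G=(r_--r)^{\sigma b/2}\times(\text{holomorphic})$ for some $\sigma$. The
corresponding $p_\sigma$ is holomorphic at both horizons and is a polynomial.

If $\eta\in\mathbb N$, then $\hat R\propto R^{\rm out}$, contrary to (a). So
$\eta\notin\mathbb N$, and Eq.~\eqref{eq:growth} leaves only $\sigma=+$ and
$4\gamma\in\mathbb N$.

(c) Now $p_+$ is holomorphic off $[r_+,\infty)$. After the prefactor is restored,
its jump across this half-line solves Eq.~\eqref{eq:master}. The jump comes from
the nonanalytic part of $p_+$ at $r_+$, so it is a multiple of $R^{\rm out}$ and
decays at the horizon. Since $4\gamma$ is an integer, the leading terms in
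Eq.~\eqref{eq:growth} agree on the two banks, so the jump also decays at infinity.
By (i) it vanishes, and $p_+$ is a polynomial.

By (a), $Z^+$ is then a solution of exponent $-\eta/2$ without a logarithm. Either
it is proportional to $\hat R$, or $\eta\in\mathbb N$ and $\hat R\equiv0$. In both
cases $\cJ=0$.

(d) Every solution is $(r-r_+)^{-\eta/2}$ times a function holomorphic at $r_+$.
Thus $\ee^{\gamma r_*}r\varphi_+$ is entire. If $\varphi_+\propto Z^{\rm in}$, this
function is $O(r)$, hence linear, and (ii) gives $\gamma=\gamma_\AS$.

The jump of $p_-$ across $(r_-,\infty)$ corresponds to a multiple of $\varphi_+$.
Since $\eta$ is an integer, it also corresponds to a multiple of $Z^{\rm in}$. It
must therefore vanish. So $p_-$ is a polynomial and $Z^+=Z^-$.
\end{proof}

\subsection{The inner bound state}

The condition $G\propto\varphi_+$ says that a solution decays at both ends of
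$(-\infty,r_-)$. To treat it as an eigenvalue problem, divide $u$ by a smooth
positive function that is proportional to $U$ near $r=0$. By Eq.~\eqref{eq:system},
the result obeys a Sturm--Liouville equation with locally integrable coefficients.
Its leading coefficient is positive almost everywhere.

At both ends $|r_*|\to\infty$ and $V\to0$. Standard theory~\cite{Weidmann} therefore
gives a self-adjoint operator $H$ acting on $u\in L^2(\dd r/\Delta)$, with essential
spectrum $[0,\infty)$. Its negative eigenvalues $-\gamma^2$ are the solutions of
$G\propto\varphi_+$.

\begin{lemma}\label{lem:bound}
The operator $H$ has exactly one negative eigenvalue $-\gamma_*(Q)^2$, and the
eigenfunction $u$ has no zero. The function $\gamma_*$ is analytic and satisfies
\begin{equation}
 \gamma_*>\gamma_\AS,\qquad \frac{\dd\gamma_*}{\dd Q}<0,\qquad
 4\gamma_*(0^+)=N_0,\qquad N_1\le4\gamma_*(1^-)<\sqrt{9/8}\,N_1 .
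\end{equation}
For $\ell=3$, moreover, $4\gamma_*(1^-)<25$.
\end{lemma}

\begin{proof}
By (i), the modulus $|R|$ of an eigenfunction increases toward $r=0$ from both
sides. Hence $u\ne0$ for $r\ne0$, and (iii) gives $u(0)\ne0$. Two eigenfunctions
without zeros cannot be orthogonal, so there is at most one. Green's identity gives
\begin{equation}
 \partial_\gamma W(G,\varphi_+)
 =-2\gamma\int_{-\infty}^{r_-}(rG)(r\varphi_+)\,\frac{\dd r}{\Delta}\ne0
 \label{eq:green}
\end{equation}
at an eigenvalue, which implies analyticity. Existence and the inequalities are
proved in Appendix~\ref{app:bound}.
\end{proof}

\section{Spectrum on the negative imaginary axis}\label{sec:results}

\subsection{Location of the axis points}

\begin{theorem}\label{thm:where}
For each $\ell\ge2$ there is an integer $n_\ell$ with
\begin{equation}
 N_1<n_\ell<1+\sqrt{9/8}\,N_1,\qquad n_2=7,\qquad n_3=25,
\end{equation}
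such that the axis points with $0<Q<1$ are exactly the following.
\begin{enumerate}
\item[(I)] Quarter-integer points. For each integer $n$ with $n_\ell\le n<N_0$ there
is one such point, at $\omega=-\ii n/4$ and $Q=Q_{\ell n}$. The charges $Q_{\ell n}$
decrease with $n$. The outgoing solution is
\begin{equation}
 R=\ee^{nr/4}(r-r_+)^{-\eta/2}(r-r_-)^{b/2}\,\frac{p(r)}{r},
 \label{eq:closed}
\end{equation}
where $p$ is a polynomial of degree $n+1$ with $p(r_+)\ne0$.
\item[(II)] Matsubara points. These have $\omega=-\ii N\kappa_+$ with $N\in\mathbb N$
and no logarithm at $r_+$. For each $N$ there are finitely many. They include every
charge at which $\gamma_\AS=N\kappa_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\hat R\equiv0$, the point is of type (II), and $\cJ=0$ automatically. By
Lemma~\ref{lem:poly}(b), any other axis point has $4\gamma=4\gamma_*(Q)\in\mathbb N$.
By parts (c) and (a), every such pair is an axis point with the solution
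\eqref{eq:closed}.

Lemma~\ref{lem:bound} shows that $4\gamma_*$ maps $(0,1)$ bijectively onto
$(4\gamma_*(1^-),N_0)$. This gives (I) with $n_\ell=\lfloor4\gamma_*(1^-)\rfloor+1$.
For $\ell=2$ we have $6\le4\gamma_*(1^-)<7$, and for $\ell=3$ we have
$24\le4\gamma_*(1^-)<25$.

When $\gamma_\AS=N\kappa_+$, the solution $R_\AS$ has exponent $-N/2$ and no
logarithm, so the point is of type (II). Finiteness for each $N$ is proved in
Appendix~\ref{app:finite}.
\end{proof}

The number of quarter-integer points is $N_0-n_\ell=\ell^4/3+O(\ell^3)$. It equals
1 for $\ell=2$ and 15 for $\ell=3$. Each charge can be found from a finite linear
system. With $k=n/2$, it is the only $Q\in(0,1)$ for which
\begin{align}
 r\Delta p''&+[kr^3-(4k+2)r^2+(2kQ^2+6)r-4Q^2]\,p'\nonumber\\
 &+[-k(2k+1)r^2+(k^2Q^2+6k-\mu)r+q-6-4kQ^2]\,p=0
\end{align}
has a nonzero polynomial solution. This equation is Eq.~\eqref{eq:P} with
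$P=\ee^{kr}p$.

Theorem~\ref{thm:where} leaves only finitely many axis points below any given value
of $\eta$. The zero-damped modes have bounded $|\omega|/\kappa_+$ and are purely
imaginary at leading order~\cite{ZM}. It follows that each of them has
$\Re\omega\ne0$ for all $Q<1$ sufficiently close to 1.

\subsection{Crossings and contacts}

Let $\eta_\AS(Q)=\gamma_\AS/\kappa_+$. At a point with $\eta_\AS=N$, define
\begin{align}
 \Lambda(N,b)&=\sum_{j=0}^N\binom Nj\frac{b(b-1)\cdots(b-j+1)}{(-2\gamma d)^j},
 \qquad \chi(r)=(q-2)r-2Q^2,\\
 \mathcal D&=\Lambda(N,b)+\frac{r_-^2\,\chi(r_+)}{d^2\,\chi(r_-)}\,\Lambda(N-1,b-1).
 \label{eq:D}
\end{align}
Here $\chi(r_-)=r_-(q-2-2r_+)>0$.

\begin{theorem}\label{thm:how}
\leavevmode
\begin{enumerate}
\item[(a)] A quarter-integer point with $\eta\notin\mathbb N$ is simple and has
$\dd\Re\omega/\dd Q>0$. The mode enters the conventional sheet as $Q$ increases.
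\item[(b)] A simple Matsubara point with $\gamma\ne\gamma_\AS$ has
$\dd\Re\omega/\dd Q=0$. If also $4\gamma\notin\mathbb N$, the trajectory has the same
sign of $\Re\omega$ before and after the contact.
\item[(c)] A point with $\gamma=\gamma_\AS=N\kappa_+$ and $\mathcal D\ne0$ is simple,
and $\dd\Re\omega/\dd Q$ is a positive multiple of $\dd\eta_\AS/\dd Q$. For each
$\ell$ there are infinitely many points with $\gamma_\AS=N\kappa_+$. At all but
finitely many of them a mode crosses into the conventional sheet.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Near the point neither $\eta$ nor $b$ is an integer. On each side of $r_-$, let
$\varphi_\pm$ be the Frobenius solutions with leading terms $|r-r_-|^{\pm b/2}$. On
$(r_-,r_+)$, let $\psi_\pm$ be those with leading terms $(r_+-r)^{\pm\eta/2}$. Write
\[
 G=\alpha_+\varphi_++\alpha_-\varphi_-\quad(r<r_-),\qquad
 \varphi_\pm=e_\pm\psi_-+c_\pm\psi_+\quad(r_-<r<r_+).
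\]
Continuing $G$ above $r_-$ shows that $\cJ$ is a nonvanishing analytic multiple of
\begin{equation}
 X=X_++\ee^{\ii\pi b}X_-,\qquad X_\pm=\alpha_\pm c_\pm .
\end{equation}
Both $X_\pm$ are real for real $\gamma$.

On the curve $\gamma=\gamma_*(Q)$ we have $X_-=0$. We compute the jump of $p_+$
across $(r_+,\infty)$ in two ways. From the horizon expansion, it is
$-2\ii X_+\sin\pi\eta$ times a positive function built from $R^{\rm out}$. By (i),
that function is asymptotic to a positive multiple of $r^{4\gamma+1}$. From
Eq.~\eqref{eq:growth}, the jump divided by $r^{4\gamma+1}$ tends to
$2\ii\sin4\pi\gamma$. Hence $X_+\sin\pi\eta=-A(Q)\sin4\pi\gamma_*$ with $A>0$.

Since $\eta=b+n$ at the point, the derivative of $X$ along the curve is
\begin{equation}
 \dot X=-\frac{4\pi A}{\sin\pi b}\,\frac{\dd\gamma_*}{\dd Q}.
\end{equation}

Next we show that $\partial_\gamma X_-=c_-\partial_\gamma\alpha_-$ is positive. On
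$r<r_-$ we have $W(\varphi_-,\varphi_+)<0$, and $rG$ and $r\varphi_+$ are positive.
Equation~\eqref{eq:green} then gives $\partial_\gamma\alpha_->0$.

On $(r_-,r_+)$, apply Eq.~\eqref{eq:system} to $u=r\varphi_+$ with the positive branch
of $U$. Here $F(r_-)=0$, $\Delta<0$ and $\gamma_*>\gamma_\AS$. As long as $v>0$ we
therefore have $F<0$ and $v'>0$, so $\varphi_+$ stays positive. At the point
$c_+=0$, and hence $e_+>0$. The Wronskians $W(\varphi_+,\varphi_-)$ and
$W(\psi_-,\psi_+)$ are both positive on this interval, and their ratio is $e_+c_-$.
Thus $c_->0$.

It follows that $\Im\partial_\gamma X=\sin\pi b\;\partial_\gamma X_-\ne0$, so the zero
is simple. The root obeys $\dd\gamma/\dd Q=\dd\gamma_*/\dd Q-\dot X/\partial_\gamma X$.
Taking the imaginary part gives
\begin{equation}
 \frac{\dd\Re\omega}{\dd Q}
 =-\frac{4\pi A\,\partial_\gamma X_-}{|\partial_\gamma X|^2}\,\frac{\dd\gamma_*}{\dd Q}>0 .
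\end{equation}

(b) Write $\cJ=\cJ_0+\ii sK$, where $\cJ_0=W(\hat R,Z^0)$ and
$K=W(\hat R,Z^{\rm in})$ are real for real $\gamma$. At the point $K=0$, and $s=0$ by
Lemma~\ref{lem:poly}(d). Thus $\partial_\gamma\cJ_0=\partial_\gamma\cJ\ne0$, and
$\cJ_0$ has a real analytic root $\gamma_0(Q)$. The root of $\cJ$ satisfies
\begin{equation}
 \Re\omega=-\left.\frac{sK}{\partial_\gamma\cJ_0}\right|_{\gamma_0(Q)}[1+o(1)].
 \label{eq:contact}
\end{equation}
Both $s$ and $K$ vanish at the point, which proves tangency.

Along $\gamma_0(Q)$ we have $\hat R=\lambda Z^0$ and $K=-2\gamma\lambda$. Also
$\lambda W(Z^0,R^{\rm out})=2\gamma/\Gamma(1-\eta)$, and $W(Z^0,R^{\rm out})\ne0$ by
Lemma~\ref{lem:poly}(a). So $K$ is $\sin\pi\eta$ times a nonvanishing function. By the
finiteness in Theorem~\ref{thm:where}, $\lambda$ does not vanish identically. Hence
$Z^0$ is an eigenvector of the monodromy $\mathsf M_+$ around $r_+$ along the whole curve.

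Let $\mathsf M_\infty$ be the monodromy around both horizons, and put
$\theta=4\pi\gamma$. Both matrices have unit determinant, and
$\mathsf M_\infty Z^+=\ee^{\ii\theta}Z^-$. In the basis $(Z^0,Z^{\rm in})$ this gives
\begin{equation}
 \mathsf M_+^{-1}=\begin{pmatrix}\ee^{\ii\pi\eta}&\tau\\0&\ee^{-\ii\pi\eta}\end{pmatrix},
 \qquad
 \mathsf M_\infty=\begin{pmatrix}\ee^{\ii\theta}-\ii sB&B\\
 -\ii s(2\cos\theta-\ii sB)&\ee^{-\ii\theta}-\ii sB\end{pmatrix},
\end{equation}
with analytic $\tau$ and $B$, and with $\tau=0$ at the point. The product of these
matrices is the monodromy around $r_-$. Its trace is $2\cos\pi b=2\cos(\pi\eta-\theta)$,
so
\begin{equation}
 -\ii s\,[\,2B\cos\pi\eta+\tau(2\cos\theta-\ii sB)\,]=4\sin\pi\eta\,\sin\theta .
\end{equation}

Suppose $4\gamma\notin\mathbb N$, so that $b$ is not an integer. If $B$ vanished at the
point, $Z^{\rm in}$ would have eigenvalue $\ee^{\ii\pi b}$ around $r_-$. It would then be
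proportional to $\varphi_+$, contrary to Lemma~\ref{lem:poly}(d). Therefore $s$ is also
$\sin\pi\eta$ times a nonvanishing function. Equation~\eqref{eq:contact} becomes
$\Re\omega=c\,[1+o(1)]\sin^2(\pi\gamma_0/\kappa_+)$ with a constant $c\ne0$.

Part (c) is proved in Appendix~\ref{app:AS}.
\end{proof}

\subsection{Comparison with computed spectra}

A quarter-integer point has $b=n(1-\epsilon)^2/(4\epsilon)$, where
$\epsilon=\sqrt{1-Q^2}$. It cannot be a Matsubara point if $b<1$.
Equations~\eqref{eq:upper} and \eqref{eq:Pi} give $\gamma_*<7/4$ for $\ell=2$ at
$Q^2=1/2$, and $\gamma_*<8$ for $\ell=3$ at $Q^2=9/20$. These bounds imply $b<1$ for
$(\ell,n)=(2,7)$, and for $\ell=3$ with $32\le n\le39$. Theorem~\ref{thm:how}(a)
applies to all nine of these points.

For $\ell=2$, the point $n=7$ is the crossing bracketed in Ref.~\cite{CZCJ} and located
at $Q=0.622868608$ in Ref.~\cite{KKM}. Theorem~\ref{thm:where} shows that no other mode,
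however strongly damped, meets the axis away from a Matsubara frequency. Reference~\cite{KKM}
finds that the same family crosses again at $Q=0.661437828$ and $0.835715385$, and then
stays on the conventional sheet. These charges are the two solutions of $\eta_\AS=7$. The
function $\eta_\AS$ decreases through the first and increases through the second, so
Theorem~\ref{thm:how} agrees with the order of the three sheet changes.

For $\ell=3$, the eight crossings tabulated in Ref.~\cite{CZCJ} lead onto the unconventional
sheet. They occur where $\eta_\AS$ decreases through $39,\dots,32$, in agreement with
part (c). The fifteen points $\omega=-25\ii/4,\dots,-39\ii/4$ are additional to these and
are not identified in that work. In particular, the rule of Ref.~\cite{KKM} has at least
eight exceptions at $\ell=3$.

The first of them is confined to a narrow range of charge. The inequality
$\gamma_*>\gamma_\AS$ gives a lower bound. At $Q=0.1547$, Eq.~\eqref{eq:Y} and
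$L\nu\ge(1+C/r_-)^2$ give $\Pi>7900$, so that $\gamma_*<39/4$ by Eq.~\eqref{eq:upper}. Hence
\begin{equation}
 2/13<Q_{3,39}<0.1547 .
\end{equation}
A mode thus enters the conventional sheet within $10^{-3}$ in charge of the tabulated exit
near $Q=0.154$.

\section{Conclusions}\label{sec:conclusions}

For every gravitational multipole of a subextremal RN black hole, a QNM reaches the negative
imaginary axis only at a pole-skipping Matsubara point or at one of $N_0-n_\ell$
quarter-integer points. A simple trajectory can cross transversally only at a quarter-integer
point or where the AS frequency is a Matsubara frequency. The quarter-integer points lie on a
single curve $\gamma_*(Q)$, the rate of the inner bound state. This curve starts at the
Schwarzschild AS frequency and stays above $\gamma_\AS(Q)$.

Theorem~\ref{thm:where} is unconditional. Theorem~\ref{thm:how} does not decide whether the
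sheet changes in three degenerate situations: a multiple zero, a point at which $4\gamma$ and
$\eta$ are both integers, and an AS point with $\mathcal D\,\dd\eta_\AS/\dd Q=0$. We have not
excluded these for general $\ell$. The theorems also do not assign Schwarzschild overtone labels
to the axis points, which still requires following the trajectories.

\appendix
\section{Estimates for the inner bound state}\label{app:bound}

We measure lengths in units of $C$ and set
\begin{equation}
 z=\frac rC,\quad m=\frac1C,\quad a=\frac{Q^2}{C^2},\quad
 \delta(z)=z^2-2mz+a,\quad x=\int_0^z\frac{t^2\,\dd t}{\delta(t)},\quad
 U=(1+z)\ee^{-Lx/2}.
\end{equation}
The relation $4\mu Q^2=q(q-6)$ becomes $L=4a+6m+2$. As $Q$ goes from 0 to 1, $m$ decreases from
$\mu/6$ to $(\ell-1)/2\ge1/2$, with $\dd m/\dd Q<0$. The interval is $z<z_-=r_-/C$, and the AS
rate is $L/2$. We write $\delta_1=\delta(-1)=1+2m+a$ and $C^2\gamma_*^2=L^2/4+D$.

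\subsection{Existence and upper bound}

The solution $U$ decays at $z_-$ and grows as $z\to-\infty$. Hence $H+L^2/4$ is invertible. Its
inverse has the kernel $U(z)U(z')\,y(\min\{z,z'\})$ with respect to $\dd z/\delta$, where
$y'=z^4/(\delta U^2)$ and $y(-\infty)=0$. The function $y$ is continued around its pole at $z=-1$.
This is unambiguous because of the identity
\begin{equation}
 \frac{z^4}{\delta U^2}
 =\frac{\dd}{\dd z}\left[\Bigl(\frac1L-\frac1{\delta_1(1+z)}\Bigr)\ee^{Lx}\right]
 +\frac{2(m+a)z-a}{\delta_1\,\delta}\,\ee^{Lx},
 \label{eq:primitive}
\end{equation}
which follows from $L=4a+6m+2$.

Let $Y=-y(0)$, $\nu(z)=\int_z^{z_-}U^2\dd z/\delta$ and $\nu=\nu(0)$. Since $1+1/z$ decreases,
$\nu(z)\le U^2/(Lz^2)$. Take the trial function equal to $U$ for $z>0$ and to zero for $z<0$. Its
squared norm is $\nu$, and the quadratic form of the inverse on it equals
\begin{equation}
 -Y\nu^2+\int_0^{z_-}\nu(z)^2y'\,\dd z\le-Y\nu^2+\frac{\nu}{L^2}.
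\end{equation}
Put $\Pi=L^2Y\nu$. If $\Pi>1$, the inverse has spectrum at or below $-(\Pi-1)/L^2$. Then $H$ has an
eigenvalue with $0<D\le L^2/(\Pi-1)$, that is,
\begin{equation}
 1<\frac{\gamma_*^2}{\gamma_\AS^2}\le1+\frac4{\Pi-1},\qquad
 \frac{C^2\gamma_*^2}{D}\ge\frac{\Pi+3}4 .
 \label{eq:upper}
\end{equation}

To bound $\Pi$, let $t=|z|$. Let $\langle\cdot\rangle_\pm$ be the average over $\pm z>0$ in the
probability measure $L\ee^{-L|x|}\dd|x|$. Integration by parts gives
\begin{equation}
 \langle1\mp2m/t+a/t^2\rangle_\pm=L\langle t\rangle_\pm .
 \label{eq:moment}
\end{equation}
For $\bar t=\langle t\rangle_-$, Jensen's inequality gives $L\bar t\ge1+2m/\bar t+a/\bar t^{\,2}$.
This forces $\bar t>1/2$. Equations~\eqref{eq:primitive} and \eqref{eq:moment} now yield
\begin{align}
 LY&=\frac{L+\langle a/t^2+2(m+a)/t\rangle_-}{\delta_1}-1
 \ge\frac{L+L\bar t-1}{\delta_1}-1>\frac{3L/2-1}{\delta_1}-1,\label{eq:Y}\\
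 aL\nu&=a\langle(1+1/t)^2\rangle_+=\langle Lt+2(m+a)/t\rangle_++a-1
 \ge2\sqrt{2(m+a)L}+a-1 .\label{eq:nu}
\end{align}
Since $\delta_1\le(L+1)/3$ and $L\ge6$, we have $LY>17/7$. Also $L\nu>1$, so $\Pi>1$ and the
eigenvalue exists. For $m\ge1/2$, Eq.~\eqref{eq:nu} gives
$aL\nu\ge4\sqrt{3m^2+m}-1\ge4\sqrt3\,m$. Therefore
\begin{equation}
 \Pi>\frac{16m}{a}=\frac{64}{q-6}.
 \label{eq:Pi}
\end{equation}
As $Q\to0$, $\Pi$ diverges, and Eq.~\eqref{eq:upper} gives $4\gamma_*\to N_0$.

As $Q\to1$, we have $a\to m^2$, $\delta_1\to(m+1)^2$ and $L=(2m+1)(2m+2)$ at the limiting $m$. The
bounds \eqref{eq:Y} and \eqref{eq:nu} tend to
\[
 LY\ge\frac{5m^2+7m+1}{(m+1)^2},\qquad
 L\nu\ge\frac{m+1}{m^2}\bigl(4\sqrt{2m^2+m}+m-1\bigr)\ge(4\sqrt2+1)\frac{m+1}m .
\]
Their product exceeds $5(4\sqrt2+1)>33$, so $\gamma_*^2/\gamma_\AS^2<9/8$ in the limit.

For $\ell=3$ the limit has $m=a=1$. Jensen's inequality reads $12\bar t^{\,3}\ge(1+\bar t)^2$ and
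forces $\bar t>7/12$. Then $LY\ge7/2$, $L\nu\ge8\sqrt3$ and $\Pi\ge28\sqrt3$. Since
$1+4/(28\sqrt3-1)<(25/24)^2$, we obtain $4\gamma_*(1^-)<25$.

\subsection{Monotonicity}

We vary $m$ at fixed $L$, so that $\partial_m\delta=-(2z+3/2)$ and
$\partial_mx=\int_0^zt^2(2t+3/2)\,\delta^{-2}\dd t$. In any increasing coordinate $\xi$,
Eq.~\eqref{eq:system} reads
\begin{equation}
 F=\mathsf p\,v_\xi,\qquad F_\xi=D\,\mathsf w\,v,\qquad
 \mathsf p=\frac{U^2}{z^2x_\xi},\qquad \mathsf w=\frac{U^2x_\xi}{z^2}.
\end{equation}
Let a dot denote $\partial_m$ at fixed $\xi$, and put $\vartheta=\dot{\mathsf p}/\mathsf p$ and
$\tilde\vartheta=\dot{\mathsf w}/\mathsf w$. For any constant $\vartheta_0$, differentiation gives
\begin{equation}
 \bigl(v\dot F-\dot vF-\vartheta_0vF\bigr)_\xi
 =(\vartheta-\vartheta_0)\frac{F^2}{\mathsf p}
 +\bigl[\dot D+(\tilde\vartheta-\vartheta_0)D\bigr]\mathsf w\,v^2 .
 \label{eq:HF}
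\end{equation}
We choose $\xi$ separately on the two sides of $z=0$ so that $\vartheta\le\vartheta_0$ and
$\tilde\vartheta\le\vartheta_0+8/a$.

\emph{For $z\le0$} take $\xi=z$. Then
\begin{equation}
 \vartheta=-\frac{2z+3/2}{\delta}-L\,\partial_mx,\qquad
 \tilde\vartheta=\vartheta+\frac{4z+3}{\delta},\qquad
 \vartheta'=-\frac{(z+1)\,[2Lz^2-(L/2+2)z+\mu/2]}{\delta^2}.
\end{equation}
The square bracket is positive, so $\vartheta$ is largest at $z=-1$. We set
\[
 \vartheta_0=\vartheta(-1)=\frac1{2\delta_1}+L\int_{-1}^0\frac{t^2(2t+3/2)}{\delta^2}\,\dd t .
\]
The numerator of the integrand has zero integral and changes sign once, from negative to positive.
The weight $\delta^{-2}$ is increasing, so $\vartheta_0>0$. Finally, $\delta\ge a$ gives
$\tilde\vartheta\le\vartheta_0+3/a$.

\emph{For $z\ge0$} take $\xi=x\,\ee^{-A(m-m_0)}$. Here $m_0$ is the value at which we differentiate,
and $A=4/a$ is evaluated there. Then $\dot x=Ax$ and $\dot z=\delta\,(Ax-\partial_mx)/z^2$. Dropping a
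negative term gives
\begin{equation}
 \vartheta\le\varrho-A(1+Lx),\qquad \tilde\vartheta=\vartheta+2A,\qquad
 \varrho=\frac{2\delta\,\partial_mx}{z^3(1+z)}\le\frac{4z+3}{1+z}\,\frac{I}{z^3},
\end{equation}
where $I=\delta(z)\int_0^zt^2\delta^{-2}\dd t$.

Since $\delta$ decreases, $I\le x$. The identity $(z/\delta)'=(a-z^2)/\delta^2$ gives
$a\,\delta\int_0^z\delta^{-2}\dd t=z+I$, and hence $aI\le z^2(z+I)$. There are two cases.
\begin{itemize}
\item If $z\ge1/L$, then $aI/z^3\le1+Lx$, and so $\varrho\le A(1+Lx)$.
\item If $z<1/L\le1/6$, then $\delta>0$ and $m\ge1/2$ give $z^2/a<z/(1-z)<1/5$. Thus $aI/z^3\le5/4$
and $a\varrho\le\frac{22}7\cdot\frac54<4$.
\end{itemize}
In both cases $\vartheta\le0<\vartheta_0$ and $\tilde\vartheta\le8/a$.

Now integrate Eq.~\eqref{eq:HF} for the eigenfunction. The differentiated expression on the left decays
exponentially in $|x|$ at both ends. It is continuous at $z=0$, because both coordinates hold this point
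fixed. Near $z=-1$ it is meromorphic. The right side is regular there, since $F$ and $\mathsf w v^2$ are
regular and the double zero of $\vartheta-\vartheta_0$ cancels the double pole of $1/\mathsf p$. The
expression therefore has no pole, and the total integral vanishes.

It follows that $\dot D\ge-8D/a$. With $\gamma_*^2=m^2(L^2/4+D)$, Eqs.~\eqref{eq:upper} and \eqref{eq:Pi} give
\begin{equation}
 \frac{\dd\gamma_*^2}{\dd m}\ge2mD\left(\frac{\Pi+3}4-\frac{4m}a\right)>0 .
\end{equation}
Since $\dd m/\dd Q<0$, this completes the proof of Lemma~\ref{lem:bound}.

\section{Matsubara points}\label{app:matsubara}

\subsection{Finiteness at fixed order}\label{app:finite}

Fix $N$, and put $r_\pm=1\pm\epsilon$ and $\gamma=N\epsilon/(1+\epsilon)^2$. The obstruction to a
logarithm-free horizon series is a rational function of $(\epsilon,q)$ on the irreducible conic
$(q-3)^2+4\mu\epsilon^2=9+4\mu$. Its poles lie at $\epsilon=0$ or $-1$. It has finitely many zeros unless
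it vanishes identically, so it is enough to find one point where it is nonzero.

Take $(\epsilon,q)=(1,0)$, which gives the Maxwell equation on Schwarzschild. With
$R=\ee^{-\gamma r_*}\sum_jh_j(r-2)^j$, $h_0=1$ and $h_{-1}=0$, the recurrence is
\[
 2(j+1)(j+1-N)h_{j+1}=[L+j(2N+1-j)]h_j+\tfrac12N(j-1)h_{j-1}.
\]
Write the right side as $\beta_jh_j$. Then $\beta_0=L$, and for $1\le j<N$,
\[
 \beta_j=L+j(2N+1-j)-\frac{Nj(j-1)(N-j)}{\beta_{j-1}} .
\]
If $\beta_{j-1}>(j-1)N$, then $\beta_j\ge L+j(N+1)>jN$. By induction, the obstruction $\beta_{N-1}h_{N-1}$
is nonzero.

\subsection{Crossings at the algebraically special frequency}\label{app:AS}

We write $\doteq$ for equality up to a positive factor, and put $k=2\gamma$ and $w=r-r_-$. On the curve
$\gamma=\gamma_\AS(Q)$ we have $Z^{\rm in}=R_\AS=(1+C/r_+)R^{\rm in}$. Hence $K=0$ and
$\cJ\doteq1/\Gamma(1-\eta_\AS)$. At $\eta_\AS=N$ the derivative along the curve is
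\begin{equation}
 \dot\cJ\doteq(-1)^N\,\dd\eta_\AS/\dd Q,\qquad\text{and}\qquad
 \Im\partial_\gamma\cJ=s\,\partial_\gamma K .
 \label{eq:Jdot}
\end{equation}

We evaluate $s$ and $\partial_\gamma K$ with two formulas. The first is Hankel's integral, on a
counterclockwise loop from $-\infty$, applied term by term. The second is Leibniz's rule:
\begin{align}
 \frac1{2\pi\ii}\oint\ee^{kw}(w-d)^Nw^{-b-1}\dd w&=\frac{(-d)^Nk^b}{\Gamma(b+1)}\,\Lambda(N,b),
 \label{eq:hankel}\\
 \mathop{\rm Res}_{w=d}\,\ee^{-kw}(w-d)^{-N-1}w^b&=\frac{\ee^{-kd}(-k)^Nd^b}{N!}\,\Lambda(N,b).
 \label{eq:leibniz}
\end{align}

Reduction of order gives $Z^\pm=kR_\AS\int_{-\infty\pm\ii0}^rR_\AS^{-2}\dd r_*$. The difference of the two
paths is a loop around both horizons. By Eq.~\eqref{eq:primitive},
\begin{equation}
 s\doteq-\frac1{2\pi\ii}\oint\ee^{kr_*}\frac{\chi(r)}{\Delta}\,\dd r .
 \label{eq:sloop}
\end{equation}
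Insert $\chi=[\chi(r_+)w-\chi(r_-)(w-d)]/d$ and use Eq.~\eqref{eq:hankel} with $b/(kd)=r_-^2/d^2$. The result
is $s\doteq(-1)^N\mathcal D$.

At neighboring points of the curve, Green's identity gives
$\partial_\gamma W(R^{\rm in},Z^{\rm in})\doteq-\int_{r_+}^\infty R_\AS^2\,\dd r_*$. The integral is a
Hadamard finite part at $r_+$. It has the pole $E/(N-\eta)$, where $E$ is the residue of $R_\AS^2\dd r_*$ at
$r_+$ for $\eta=N$. Multiplying by $1/\Gamma(1-\eta)$ and taking the limit gives
$\partial_\gamma K\doteq(-1)^NE$.

The form $\ee^{-kr_*}r^2\dd r/\Delta$ is exact, so $E$ is the residue of $\ee^{-kr_*}\tilde\chi/\Delta$ with
$\tilde\chi=2Cr+C^2$. Equation~\eqref{eq:leibniz} and $N/(kd)=r_+^2/d^2$ give
\[
 (-1)^NE\doteq\Lambda(N,b)+\frac{r_+^2\,\tilde\chi(r_-)}{d^2\,\tilde\chi(r_+)}\,\Lambda(N-1,b-1).
\]
Because $(q-6)C=4Q^2$, the function $\chi\tilde\chi/r^2$ takes the same value at $r_+$ and $r_-$. The right
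side is therefore $\mathcal D$, and $\Im\partial_\gamma\cJ\doteq(-1)^N\mathcal D^2$.

If $\mathcal D\ne0$, the zero is simple. Together with Eq.~\eqref{eq:Jdot} this gives
\begin{equation}
 \frac{\dd\Re\omega}{\dd Q}=\frac{\dot\cJ\;\Im\partial_\gamma\cJ}{|\partial_\gamma\cJ|^2}
 \doteq\mathcal D^2\,\frac{\dd\eta_\AS}{\dd Q}.
\end{equation}

Finally, $\eta_\AS=\gamma_\AS(1+\epsilon)^2/\epsilon$ tends to infinity with positive derivative as $Q\to1$.
So there are infinitely many AS Matsubara points. They accumulate only at $Q=1$, because $\eta_\AS$ is
algebraic and nonconstant.

The integral in Eq.~\eqref{eq:sloop} is continuous up to $Q=1$. There
$\ee^{kr_*}=\ee^k\ee^{k(w-1/w)}w^{N_1}$, with $k=N_1/2$, $\Delta=w^2$ and $\chi=2\ell+(2\ell+2)w$. The
generating function of the Bessel functions shows that the integral is a nonzero multiple of
$J_{N_1}(N_1)-\ell J_{N_1}'(N_1)$. By Siegel's theorem~\cite{Siegel}, $J_j(\zeta)$ and $J_j'(\zeta)$ are
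algebraically independent for integer $j$ and algebraic $\zeta\ne0$. Hence this number is nonzero, and
$\mathcal D\ne0$ at all AS Matsubara points close enough to extremality. This proves
Theorem~\ref{thm:how}(c).

\end{document}
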